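\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,mathtools,stmaryrd,proof,framed}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\regr}{\mathsf{r}}
\newcommand{\tr}[3]{\langle\!\langle #1\rangle\!\rangle\;#2\;\langle\!\langle #3\rangle\!\rangle}
\newcommand{\lrule}[1]{\ensuremath{\langle\!\langle\mathsf{#1}\rangle\!\rangle}}
\newcommand{\bw}[1]{\llbracket\overleftarrow{#1}\rrbracket}
\newcommand{\sem}[1]{\{\!|#1|\!\}}
\newcommand{\wand}{\mathrel{-\!\!*}}
\newcommand{\sept}{\mathrel{-\!\!\circledast}}
\newcommand{\dealloc}{\not\mapsto{}}
\newcommand{\pts}{\hookrightarrow}
\newcommand{\Asl}{\mathrm{Asl}}
\newcommand{\Aslp}{\mathrm{Asl}^{+}}
\newcommand{\Aslw}{\mathrm{Asl}^{\mathrm{w}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\emp}{\mathbf{emp}}
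\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\cmd}[1]{\mathsf{#1}}
\newcommand{\alloc}{\mathtt{alloc()}}
\newcommand{\free}{\mathtt{free}}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textbf{Case} #1.\ }
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1.}\ }
\setcopyright{none}

\begin{document}

\title{Separation SIL with Loops: Relative Completeness and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separation Sufficient Incorrectness Logic (Separation SIL) derives preconditions from which a pointer program can reach an error.
It is known to be relatively complete for loop-free programs, assuming that assertions are positive and that allocation draws from the cells marked as deallocated.
We prove that, under the same assumptions, it is relatively complete for \emph{all} programs.
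No new rule or predicate is needed, although the assertions cannot express the weakest preconditions of loops.
We then show that dropping either assumption destroys completeness, whatever sound rules are chosen for loops and atomic commands.
Finally, we determine what restores it.
For both kinds of allocation, first-order separation logic with the magic wand is the \emph{least} extension of the full assertion language over which the logic is complete.
Unrestricted allocation requires one more axiom and a restriction on the frame rule, and some such restriction is unavoidable.
\end{abstract}

\maketitle

\section{Introduction}
Since Cook~\cite{cook}, a program logic is called relatively complete if it derives every valid triple with the help of an oracle for implications between assertions.
The usual proof shows that the assertion language is \emph{expressive}: it defines the exact pre- or postcondition of every command.
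For Separation Logic~\cite{reynolds}, this was carried out by Tatsuta, Chin and Al Ameen~\cite{tatsuta}.

The same question arises for the under-approximate logics that followed Incorrectness Logic~\cite{il} and its separation variant ISL~\cite{isl}.
In the Sufficient Incorrectness Logic (SIL) of Ascari, Bruni, Gori and Logozzo~\cite{sil,sil25}, the triple
\[ \tr{p}{\regr}{q} \]
says that each state satisfying $p$ has some execution of $\regr$ that ends in $q$.
SIL is complete when assertions are arbitrary sets of states.
Its instance for pointer programs, Separation SIL, uses formulas, and its completeness theorem~\cite[\S 6.7]{sil} covers only programs without loops.
That theorem has two further assumptions.
Assertions are \emph{positive}, that is, free of negation.
Allocation follows what we call the \emph{pool model}: it returns a cell that the heap marks as deallocated, whereas in the \emph{standard model} it may also return any location outside the heap.
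Finding an assertion language that handles loops is left open in~\cite[\S 7.1]{sil}.

\subsection{Completeness without Expressiveness}\label{sec:intro-ex}
The obstacle is visible in the list traversal
\[ \cmd{trav} \eqdef (y := [x];\ x := y)^*;\ (x = 0)? \]
Its weakest precondition for $\true$ says that $x$ heads a list ending in $0$.
No positive assertion says this, since each one inspects only boundedly many cells (Lemma~\ref{lem:core}).
So Cook's argument is unavailable.

However, the pre- and postcondition of the triple to be proved have the same limitation.
In the pool model, this confines the executions that matter to a bounded heap, however long they are.
On such a heap a loop is an arithmetic computation, which an existential formula describes by Matiyasevich's theorem.
The frame rule then accounts for all larger heaps.

\subsection{A Taxonomy of Assertion Languages}
One would like completeness without either assumption.
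We show that this is false, and identify exactly what the full assertion language lacks.
Figure~\ref{fig:taxonomy} collects the results.

\begin{figure}[t]
\centering
\begin{tabular}{l|cc}
Assertions & Pool model & Standard model\\ \hline
$\Aslp$ (positive) & complete (Thm.~\ref{thm:main}) & incomplete (Thm.~\ref{thm:incomplete})\\
$\Asl$ (with negation) & incomplete (Thm.~\ref{thm:incomplete}) & incomplete (Thm.~\ref{thm:incomplete})\\
$\Aslw$ (with negation and wand) & complete (Thm.~\ref{thm:wand}) & complete with \lrule{fresh} (Thm.~\ref{thm:wand})
\end{tabular}
\caption{Relative completeness of Separation SIL for programs with loops. In both columns, every complete extension of $\Asl$ is at least as expressive as $\Aslw$ (Corollary~\ref{cor:least}).}
\label{fig:taxonomy}
\end{figure}

\subsection{Contributions}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:background} fixes the definitions. Our contributions follow.
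\begin{itemize}
\item In Section~\ref{sec:loops}, we remove the loop-free hypothesis from the completeness theorem of Separation SIL, keeping its assertions, semantics and rules.
\item In Section~\ref{sec:limits}, we prove that each of its other two hypotheses is needed.
\item In Section~\ref{sec:wand}, we prove that adding the magic wand restores completeness in both models, and that no weaker extension of the full language does.
\end{itemize}
Section~\ref{sec:conc} concludes, and Appendix~\ref{sec:proofs} gives all the proofs.

\section{Related work}\label{sec:related}
The closest results are those of Ascari et al.~\cite{sil,sil25}.
Besides loop-free completeness, the published version~\cite{sil25} has a state-wise result for loops: each single state that can reach $q$ lies in the precondition of some derivable triple.
This does not derive a given valid triple, whose states may need unboundedly many iterations.
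Lee and Nakazawa~\cite{lee} prove ISL complete with loops by allowing infinite disjunctions and an infinitary disjunction rule.
All our formulas and derivations are finite.

Tatsuta et al.~\cite{tatsuta} treat partial correctness with the magic wand.
Their addresses are natural numbers, so arithmetic codes heaps directly.
In Separation SIL locations are disjoint from integers, and relating the two is the main difficulty of Section~\ref{sec:wand}.
We borrow from Brochenin, Demri and Lozes~\cite{almighty} the idea of using the wand to count the predecessors of a location and to label locations by such counts.
They use it to capture second-order logic on heaps without integer data.
We know of no earlier proof that the wand is necessary for the completeness of a program logic.

Several other ingredients are classical.
Our treatment of \lrule{iter} follows Harel's arithmetical completeness proof for dynamic logic~\cite{harel}.
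Apt, Bergstra and Meertens~\cite{abm} showed that recursively enumerable assertions suffice for Hoare logic, and Bergstra and Tucker~\cite{bt} that completeness need not imply expressiveness.
Lemmas~\ref{lem:core} and~\ref{lem:threshold} are size arguments in the style of Calcagno, Yang and O'Hearn~\cite{cyo}.
The frames we choose for atomic commands are semantic versions of Reynolds's backward rules~\cite{reynolds}.

\section{Background}\label{sec:background}
\subsection{Heap Regular Commands}
Following~\cite{sil}, commands are
\begin{align*}
\mathsf{c} &::= \mathtt{skip} \mid x := a \mid b? \mid x := \alloc \mid \free(x) \mid x := [y] \mid [x] := y\\
\regr &::= \mathsf{c} \mid \regr;\regr \mid \regr \boxplus \regr \mid \regr^*
\end{align*}
where $\boxplus$ is nondeterministic choice and $\regr^*$ repeats $\regr$ any finite number of times.
Expressions $a$ are built from integers and variables with $+,-,\cdot$.
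Guards $b$ are Boolean combinations of comparisons $=,\neq,<,\le$.
We write $\fv(\regr)$ for the variables of $\regr$ and $\mathrm{mod}(\regr)$ for those it assigns.

Values are $\Val = \setZ \uplus \Loc$, where $\Loc=\{\ell_0,\ell_1,\dots\}$.
A state $(s,h)$ consists of a store $s$ from variables to values and a heap $h : \Loc \rightharpoonup \Val \uplus \{\bot\}$.
A cell is \emph{live} if it holds a value and \emph{freed} if it holds $\bot$.
We write $|h|$ for the number of cells and $\bullet$ for the union of heaps with disjoint domains.
Loading, storing and freeing raise an error unless the cell is live, and $\free$ writes $\bot$.
The command $x := \alloc$ picks an available location $l$, assigns it to $x$, and stores an arbitrary value in it.
In the \emph{pool model}, $l$ is available if $h(l)=\bot$.
In the \emph{standard model}, it is also available if $l\notin\dom(h)$.

A \emph{run} is a terminating execution without errors, and $\bw{\regr}Q$ is the set of states with a run of $\regr$ ending in $Q$.
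No run shrinks $\dom(h)$, and the pool runs are exactly the standard runs that preserve it.

We fix some details that~\cite{sil} leaves implicit.
Heaps are finite, fresh variables are always available, and $x,y$ are distinct in $x := [y]$, as the load axiom requires.
The comparisons $=$ and $\neq$ compare values, while arithmetic operators and order comparisons read a location as $0$.
Thus
\[ \pr{int}(x) \eqdef (x+0=x),\qquad \pr{loc}(x)\eqdef(x+0\neq x),\qquad \pr{nat}(x)\eqdef \pr{int}(x)\land 0\le x \]
have the intended meaning, and every guard can be written without negation.

\subsection{Assertion Languages}
The positive language of~\cite[\S 6.7]{sil} is
\[ \Aslp \ni p,q,t ::= \false \mid \true \mid a \asymp a \mid \emp \mid x\mapsto a \mid x\dealloc \mid p\land q \mid p\lor q \mid p * q \mid \exists x.\,p \]
Comparisons $a\asymp a$ ignore the heap, and $\emp$ describes the empty heap.
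The atoms $x\mapsto a$ and $x\dealloc$ describe a single cell at $x$ that holds $a$ and $\bot$, respectively.
The assertion $p*q$ holds if the heap splits into parts satisfying $p$ and $q$.
We write $\sem{p}$ for the set of states satisfying $p$.

The full language $\Asl$ adds negation, and $\Aslw$ further adds the magic wand $\wand$.
We use the wand through its dual $p\sept q\eqdef\lnot(p\wand\lnot q)$.
This holds in $(s,h)$ if some heap $g$ disjoint from $h$ has $(s,g)\in\sem{p}$ and $(s,h\bullet g)\in\sem{q}$.
We abbreviate
\[ x\mapsto- \eqdef \exists v.\,x\mapsto v,\quad x\pts a\eqdef x\mapsto a*\true,\quad \pr{in}(x)\eqdef(x\mapsto-\lor x\dealloc)*\true . \]
Substitution $q[a/x]$ can be read as $\exists x'.\,(x'=a\land\exists x.\,(x=x'\land q))$ with $x'$ fresh.

For a finite set $X$ of variables, the \emph{$X$-part} of $(s,h)$ is $(s|_X,h)$.
Two $X$-parts are \emph{isomorphic} if a permutation of $\Loc$ maps one to the other.
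A set $S$ of states is a \emph{predicate} with \emph{support} $X$ if membership depends only on the isomorphism class of the $X$-part.
Every assertion $p$ denotes a predicate with support $\fv(p)$.
An \emph{extension} of $\Asl$ is any language with this property that contains $\Asl$ and is closed under its connectives.
It may, for instance, have inductive predicates.

For each $X$ we fix a computable bijection $c\mapsto\sigma_c=(s_c,h_c)$ from $\setN$ to the $X$-parts.
We let $S^\#\subseteq\setN$ be the set of codes of the $X$-parts of states in $S$.
A predicate $S$ is \emph{recursively enumerable} (r.e.) or \emph{arithmetical} if $S^\#$ is; the choice of support does not matter.
It is \emph{bounded} if the sizes of its heaps are bounded.

\subsection{Proof System}
\begin{figure}[t]
\begin{framed}
\footnotesize
\begin{gather*}
\infer[\lrule{skip}]{\tr{\emp}{\mathtt{skip}}{\emp}}{}\qquad
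\infer[\lrule{assign}]{\tr{q[a/x]}{x:=a}{q}}{}\qquad
\infer[\lrule{assume}]{\tr{q\land b}{b?}{q}}{}\\[4pt]
\infer[\lrule{alloc}]{\tr{\beta\dealloc}{x:=\alloc}{x=\beta\land x\mapsto v}}{x\notin\{\beta,v\}}\qquad
\infer[\lrule{free}]{\tr{x\mapsto-}{\free(x)}{x\dealloc}}{}\\[4pt]
\infer[\lrule{load}]{\tr{y\mapsto a*q[a/x]}{x:=[y]}{y\mapsto a*q}}{x\notin\fv(a)}\qquad
\infer[\lrule{store}]{\tr{x\mapsto-}{[x]:=y}{x\mapsto y}}{}\\[4pt]
\infer[\lrule{exists}]{\tr{\exists x.p}{\regr}{\exists x.q}}{\tr{p}{\regr}{q} & x\notin\fv(\regr)}\qquad
\infer[\lrule{frame}]{\tr{p*t}{\regr}{q*t}}{\tr{p}{\regr}{q} & \fv(t)\cap\mathrm{mod}(\regr)=\emptyset}\\[4pt]
\infer[\lrule{cons}]{\tr{p}{\regr}{q}}{p\Rightarrow p' & \tr{p'}{\regr}{q'} & q'\Rightarrow q}\qquad
\infer[\lrule{seq}]{\tr{p}{\regr_1;\regr_2}{q}}{\tr{p}{\regr_1}{t} & \tr{t}{\regr_2}{q}}\\[4pt]
\infer[\lrule{choice}]{\tr{p_1\lor p_2}{\regr_1\boxplus\regr_2}{q}}{\tr{p_1}{\regr_1}{q} & \tr{p_2}{\regr_2}{q}}\qquad
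\infer[\lrule{disj}]{\tr{p_1\lor p_2}{\regr}{q_1\lor q_2}}{\tr{p_1}{\regr}{q_1} & \tr{p_2}{\regr}{q_2}}\\[4pt]
\infer[\lrule{iter}]{\tr{\exists n.\,\pr{nat}(n)\land t}{\regr^*}{t[0/n]}}{\tr{\pr{nat}(n)\land t[n+1/n]}{\regr}{t} & n\notin\fv(\regr)}\qquad
\infer[\lrule{empty}]{\tr{\false}{\regr}{q}}{}
\end{gather*}
\end{framed}
\caption{The rules of Separation SIL~\cite{sil}. Its two further loop rules, \lrule{iter0} and \lrule{unroll}, are not needed, and adding them changes none of our results.}
\label{fig:rules}
\end{figure}

The triple $\tr{p}{\regr}{q}$ is \emph{valid} in a model if $\sem{p}\subseteq\bw{\regr}\sem{q}$.
It is \emph{derivable over} a language $L$ if it follows from the rules in Figure~\ref{fig:rules}, using assertions of $L$ and true implications in \lrule{cons}.
The logic is \emph{relatively complete over $L$} if every valid triple with assertions in $L$ is derivable over $L$.

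In~\cite{sil}, \lrule{iter} has a premise $\tr{t[k+1/n]}{\regr}{t[k/n]}$ for each $k\in\setN$.
Each of these follows from our single premise by framing $n=k\land\emp$ and applying \lrule{exists} and \lrule{cons}.
So our theorems on the pool model hold for that version too.

\begin{proposition}[Soundness]\label{prop:sound}
Over $\Aslp$ and over any extension of $\Asl$, derivable triples are valid in both models.
\end{proposition}

\section{Relative Completeness with Loops}\label{sec:loops}
Throughout this section we use the pool model.
For $p\in\Aslp$, let $N(p)$ count the occurrences in $p$ of atoms of the forms $x\mapsto a$ and $x\dealloc$.
A large heap can satisfy $p$ only because a small part of it does.

\begin{lemma}[Cores]\label{lem:core}
Let $p\in\Aslp$ and $(s,h)\in\sem{p}$ with $|h|>N(p)$.
There is a \emph{core} $h_0\subseteq h$ with $|h_0|\le N(p)$ such that $(s,h')\in\sem{p}$ for every heap $h'\supseteq h_0$.
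\end{lemma}

Applied to a heap that is one long list, the lemma shows that $\bw{\cmd{trav}}\sem{\true}$ is not definable in $\Aslp$.
On bounded heaps, in contrast, positive assertions define all that one could hope for.

\begin{lemma}[Bounded predicates]\label{lem:bounded}
Every bounded r.e.\ predicate is definable in $\Aslp$.
Every bounded arithmetical predicate is definable in $\Asl$.
\end{lemma}

Pool runs preserve the size of the heap, so backward reasoning never leaves the bounded r.e.\ predicates.

\begin{proposition}[Exact triples on bounded heaps]\label{prop:exact}
Let $q\in\Aslp$ denote a bounded predicate.
For every command $\regr$ there is $p\in\Aslp$ such that $\sem{p}=\bw{\regr}\sem{q}$ and $\tr{p}{\regr}{q}$ is derivable over $\Aslp$.
\end{proposition}

Given an arbitrary valid triple, let $M$ exceed $N(p)$ and $N(q)$.
Proposition~\ref{prop:exact} handles heaps of size at most $M$.
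A larger heap in $p$ contains one of size exactly $M$ that is still in $p$.
A run from the latter reaches $q$ with more than $N(q)$ cells, so $q$ continues to hold when the other cells are framed back.
This yields the main theorem.

\begin{theorem}[Relative completeness for all programs]\label{thm:main}
Let $\regr$ be any heap regular command and let $p,q\in\Aslp$.
The triple $\tr{p}{\regr}{q}$ is valid in the pool model if and only if it is derivable over $\Aslp$.
\end{theorem}

\section{Limits of Completeness}\label{sec:limits}
\subsection{Interpolants}
An \emph{interpolant} for $\tr{p}{\regr_1;\regr_2}{q}$ is an assertion $t$ such that $\tr{p}{\regr_1}{t}$ and $\tr{t}{\regr_2}{q}$ are valid.
A language $L$ \emph{has interpolants} in a model if every valid triple of this form over $L$ has an interpolant in $L$.

A \emph{variant} of Separation SIL is obtained by changing the rules for atomic commands and loops in any way, and possibly forbidding \lrule{frame} on triples whose derivation uses certain axioms.

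\begin{lemma}\label{lem:interp}
If some variant of Separation SIL is sound and relatively complete over $L$ in a model, then $L$ has interpolants in that model.
\end{lemma}

\subsection{Negation and Standard Allocation}
Assertions of $\Asl$ cannot compare the size of the heap with an integer.
For finite $D\subseteq\Loc$, let $h_D$ be the heap with domain $D$ whose cells all hold $0$.

\begin{lemma}[Thresholds]\label{lem:threshold}
For each $p\in\Asl$ there is $K\ge1$ with the following property.
Let $X\supseteq\fv(p)$ be finite and let $D\cap s(X)=D'\cap s(X)$.
Suppose that $D\setminus s(X)$ and $D'\setminus s(X)$ have equal sizes, or both have size at least $K$.
Then $(s,h_D)\in\sem{p}$ if and only if $(s,h_{D'})\in\sem{p}$.
\end{lemma}

Programs can make this comparison. Define
\begin{align*}
\cmd{guess}(g)\eqdef{}& \bigl(e:=\alloc;\ (e=z)?;\ g:=[z];\ \free(z)\bigr)\\
 &\boxplus\bigl(f:=[z];\ \free(z);\ e:=\alloc;\ (e=z)?;\ g:=[z];\ [z]:=f\bigr)\\
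\regr^{\,c}\eqdef{}& i:=0;\ (\regr;\ i:=i+1)^*;\ (i=c)?\\
\cmd{pick}\eqdef{}& c:=0;\ (c:=c+1)^*\\
\cmd{kill}\eqdef{}& (\cmd{guess}(g);\ \free(g))^{c}
\end{align*}
Suppose that $\pr{in}(z)$ holds, which every run that leaves $z$ unchanged preserves.
In both models, $\cmd{guess}(g)$ then restores the heap, changes only $e,f,g$, and can give $g$ any value.
So $\cmd{kill}$ frees exactly $c$ live cells, and it has a run precisely when $c$ is a natural number and there are at least $c$ of them.
Let $\pr{nolive}\eqdef\forall u,w.\,\lnot(u\pts w)$.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Neither of the following valid triples has an interpolant in $\Asl$:
\begin{enumerate}
\item in each of the two models, $\tr{\pr{in}(z)}{\cmd{pick};\cmd{kill}}{\pr{nolive}}$;
\item in the standard model, $\tr{z\mapsto0\land\pr{nat}(c)}{(e:=\alloc;\ o:=0;\ [e]:=o)^*;\ \cmd{kill}}{\true}$.
\end{enumerate}
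Hence no sound variant of Separation SIL is relatively complete over $\Asl$ in either model, or over $\Aslp$ in the standard model.
\end{theorem}

\subsection{The Frame Rule}\label{sec:frame}
The standard model has a second obstacle, essentially noted in~\cite[\S 6.7]{sil}.
The triple
\[ \tr{\emp\land\pr{loc}(y)}{x:=\alloc}{x=y} \]
is valid there, but framing $y\mapsto0$ makes it invalid.
So over any language containing $\Aslp$, a sound and complete system for the standard model must restrict \lrule{frame}.

\section{The Least Complete Extension}\label{sec:wand}
\subsection{The Magic Wand Is Sufficient}
With the wand, an assertion can attach new cells to the heap so that the number of pointers to each location becomes a name for it.
This lets arithmetic describe the whole state.

\begin{lemma}[Definability]\label{lem:def}
Let $L$ be an extension of $\Asl$ closed under $\wand$, and let $q\in L$.
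Every predicate $S$ such that $S^\#$ is arithmetical relative to $\sem{q}^\#$ is definable in $L$.
Moreover, $\Aslw$ defines exactly the arithmetical predicates.
\end{lemma}

For the standard model we add the axiom
\[ \infer[\lrule{fresh}]{\tr{\pr{loc}(\beta)\land\lnot\pr{in}(\beta)\land t}{x:=\alloc}{(x=\beta\land x\mapsto v)*t}}{x\notin\fv(t)\cup\{\beta,v\}} \]
In view of Section~\ref{sec:frame}, we forbid \lrule{frame} on triples whose derivation uses \lrule{fresh}.

\begin{theorem}[Relative completeness with the wand]\label{thm:wand}
Let $L$ be any extension of $\Asl$ closed under $\wand$, such as $\Aslw$. Over $L$, and for all commands:
\begin{enumerate}
\item Separation SIL is sound and relatively complete in the pool model;
\item Separation SIL with \lrule{fresh} is sound and relatively complete in the standard model.
\end{enumerate}
\end{theorem}

\subsection{The Magic Wand Is Necessary}
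One might hope that something weaker, such as list segments, would do.
It does not, unless it already has the whole power of the wand.
The reason is that one program can guess a code of the current state and a second can check the guess.
An interpolant between the two must relate states to their codes.

\begin{theorem}[Interpolants force expressiveness]\label{thm:necessary}
If an extension $L$ of $\Asl$ has interpolants in at least one of the two models, then $L$ defines every arithmetical predicate.
\end{theorem}

Lemmas~\ref{lem:interp} and~\ref{lem:def} and Theorems~\ref{thm:wand} and~\ref{thm:necessary} combine as follows.

\begin{corollary}[Least complete extension]\label{cor:least}
Fix either model, and let $L$ be an extension of $\Asl$.
If a sound variant of Separation SIL is relatively complete over $L$, then every assertion of $\Aslw$ is equivalent to one of $L$.
Such a variant exists over $\Aslw$ itself.
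\end{corollary}

\section{Conclusion and Future Work}\label{sec:conc}
We have settled the relative completeness of Separation SIL with loops for both assertion languages and both allocation models of~\cite{sil}.
\begin{description}
\item[Positive assertions:] the existing rules are complete in the pool model, even though the language is not expressive. No variant is complete in the standard model.
\item[Assertions with negation:] completeness fails in both models. It is restored by the magic wand, and only by extensions at least as expressive.
\end{description}

\subsection{Future Work}
Corollary~\ref{cor:least} uses closure under negation.
We have not determined which negation-free extensions of $\Aslp$ are complete in the standard model.
Our proofs also use integer multiplication, so linear arithmetic would need other methods.

\appendix
\section{Proofs}\label{sec:proofs}
\subsection{Proofs of Section~\ref{sec:background}}

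\begin{proof}[Proof of Proposition~\ref{prop:sound}]
The axioms are valid by inspection, and \lrule{cons}, \lrule{seq}, \lrule{choice} and \lrule{disj} hold for arbitrary sets of states.
Runs of $\regr$ commute with updates to a variable outside $\fv(\regr)$, which gives \lrule{exists}.
For the same reason, the premise of \lrule{iter} gives $\sem{t[k+1/n]}\subseteq\bw{\regr}\sem{t[k/n]}$ for every $k$, and the conclusion follows by induction on $k$.
These arguments apply to both models.

For \lrule{frame}, take a pool run from $(s,h)$ to $(s',h')$ and a heap $g$ disjoint from $h$.
Then $g$ is disjoint from $h'$, and the same steps lead from $(s,h\bullet g)$ to $(s',h'\bullet g)$.
The stores $s$ and $s'$ agree outside $\mathrm{mod}(\regr)$, so $g$ still satisfies the frame.
Thus derivable triples are valid in the pool model.
They are valid in the standard model because every pool run is a standard run.
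\end{proof}

\subsection{Proofs of Section~\ref{sec:loops}}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
By induction on $p$.
For $\true$ and comparisons, take the empty core.
For the other atoms, the hypothesis cannot hold.
For $\lor$ and $\exists$, use the core given by a true disjunct or by a witness.
For $p_1\land p_2$, take the union of the two cores.

For $p_1*p_2$, write $h=h_1\bullet h_2$ with $(s,h_i)\in\sem{p_i}$.
By symmetry we may assume $|h_1|>N(p_1)$, so $h_1$ has a core $g_1$.
Let $g_2$ be $h_2$ if $|h_2|\le N(p_2)$, and a core of $h_2$ otherwise.
In both cases $g_2$ satisfies $p_2$.
Every $h'\supseteq g_1\bullet g_2$ splits into $g_2$ and a heap containing $g_1$, so $g_1\bullet g_2$ is a core.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
We use the Matiyasevich--Robinson--Davis--Putnam theorem~\cite{mrdp}: every r.e.\ subset of $\setZ^d$ has the form $\{\bar m\mid\exists\bar w\in\setZ^e.\,P(\bar m,\bar w)=0\}$ for a polynomial $P$ with integer coefficients.

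First let $R\subseteq\Val^d$ be r.e.\ and invariant under permutations of $\Loc$.
The \emph{type} of a tuple records which entries are integers and which of the other entries are equal.
There are finitely many types, each defined by a conjunction of $\pr{int}$, $\pr{loc}$, $=$ and $\neq$.
Within a type, membership in $R$ depends only on the integer entries, by invariance.
Fixing the locations shows that it is an r.e.\ property of those entries.
The theorem, with its witnesses constrained by $\pr{int}$, therefore defines $R$ by a positive assertion that ignores the heap.

Now let $S$ be an r.e.\ predicate with support $\bar x$ and heaps of size at most $M$.
For $j+k\le M$, let $R_{j,k}$ consist of the tuples $(\bar x,\bar y,\bar v,\bar u)$ such that the entries of $\bar y,\bar u$ are distinct locations and the heap
$[y_1\mapsto v_1,\dots,y_j\mapsto v_j,u_1\mapsto\bot,\dots,u_k\mapsto\bot]$,
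with the store $\bar x$, is in $S$.
This relation is r.e.\ and invariant, so some positive $\theta_{j,k}$ defines it.
Then $S$ is defined by
\[ \bigvee_{j+k\le M}\exists\bar y,\bar v,\bar u.\ \theta_{j,k}\land(\emp*y_1\mapsto v_1*\dots*y_j\mapsto v_j*u_1\dealloc*\dots*u_k\dealloc). \]
For arithmetical $S$, use first-order formulas of arithmetic in place of polynomial equations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Positive assertions denote r.e.\ predicates, by induction on their syntax.
Write $Q=\sem{q}$.
Call a predicate $T$ an \emph{effective preimage} of $Q$ if $T^\#=\{c\mid\exists c'\in Q^\#.\,(c,c')\in R\}$ for an r.e.\ relation $R$.
The semantics of commands is r.e.\ and commutes with permutations of $\Loc$.
Hence $\bw{\regr}Q$ and all the sets $T$ below are effective preimages of $Q$.
Their heaps are no larger than the largest heap of $Q$.
So they are bounded and r.e., and Lemma~\ref{lem:bounded} defines them.
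We write $t$ for an assertion defining $T$.

We argue by induction on $\regr$, for all $q$ at once.
The variables $\beta,v,n$ are fresh.
For a value or $\bot$ denoted by $w$, we write $(s,h)\oplus[l\mapsto w]\in Q$ to mean that $l\in\Loc\setminus\dom(h)$ and $(s,h\bullet[l\mapsto w])\in Q$.

\proofcase{$\mathtt{skip}$, $x:=a$, $b?$}
Take $p$ to be $q$, $q[a/x]$ and $q\land b$, respectively.
Use the axiom, framed with $q$ in the first case.

\proofcase{$\free(x)$}
Let $T=\{(s,h)\mid(s,h)\oplus[s(x)\mapsto\bot]\in Q\}$.
Then $p\eqdef x\mapsto-*t$ defines $\bw{\regr}Q$, and $x\dealloc*t$ implies $q$.
Apply \lrule{free}, \lrule{frame} and \lrule{cons}.

\proofcase{$[x]:=y$}
Let $T=\{(s,h)\mid(s,h)\oplus[s(x)\mapsto s(y)]\in Q\}$.
Then $p\eqdef x\mapsto-*t$ defines $\bw{\regr}Q$, and $x\mapsto y*t$ implies $q$.
Apply \lrule{store}, \lrule{frame} and \lrule{cons}.

\proofcase{$x:=[y]$}
Let $T=\{(s,h)\mid(s,h)\oplus[s(y)\mapsto s(v)]\in Q\}$.
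Since $x$ and $y$ are distinct, $p\eqdef\exists v.\,(y\mapsto v*t[v/x])$ defines $\bw{\regr}Q$.
Also, $\exists v.\,(y\mapsto v*t)$ implies $q$.
Apply \lrule{load}, \lrule{exists} and \lrule{cons}.

\proofcase{$x:=\alloc$}
Let $T=\{(s,h)\mid(s[x\mapsto s(\beta)],h)\oplus[s(\beta)\mapsto s(v)]\in Q\}$.
This set does not depend on $x$, so after replacing $t$ by $\exists x.\,t$ we have $x\notin\fv(t)$.
Then $p\eqdef\exists\beta,v.\,(\beta\dealloc*t)$ defines $\bw{\regr}Q$, and $\exists\beta,v.\,((x=\beta\land x\mapsto v)*t)$ implies $q$.
Apply \lrule{alloc}, \lrule{frame}, \lrule{exists} twice, and \lrule{cons}.

\proofcase{$\regr_1;\regr_2$ and $\regr_1\boxplus\regr_2$}
We have $\bw{\regr_1;\regr_2}Q=\bw{\regr_1}\bw{\regr_2}Q$ and $\bw{\regr_1\boxplus\regr_2}Q=\bw{\regr_1}Q\cup\bw{\regr_2}Q$.
Use the induction hypothesis twice, then \lrule{seq} or \lrule{choice}.

\proofcase{$\regr_1^*$}
Let $T=\{(s,h)\mid s(n)\in\setN\text{ and }(s,h)\in\bw{\regr_1}^{s(n)}Q\}$.
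By induction, $\tr{p'}{\regr_1}{t}$ is derivable for some $p'$ that defines $\bw{\regr_1}T$.
Take a state satisfying $\pr{nat}(n)\land t[n+1/n]$, and let $k$ be its value of $n$.
Neither $\regr_1$ nor $q$ mentions $n$, so the state is in $\bw{\regr_1}^{k+1}Q$.
It thus has a run of $\regr_1$ into $\bw{\regr_1}^kQ$ that keeps $n=k$, and so it satisfies $p'$.
Now \lrule{cons} and \lrule{iter} give $\tr{\exists n.\,\pr{nat}(n)\land t}{\regr_1^*}{t[0/n]}$.
The precondition defines $\bigcup_k\bw{\regr_1}^kQ=\bw{\regr_1^*}Q$, and the postcondition is equivalent to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:sound}.
For the other, let the triple be valid and put $M=\max(N(p),N(q))+1$.
By Lemma~\ref{lem:bounded}, there are $q_{\le},q_{=}\in\Aslp$ that define the states of $\sem{q}$ with $|h|\le M$ and with $|h|=M$, respectively.
Proposition~\ref{prop:exact} gives derivable triples $\tr{p_\le}{\regr}{q_\le}$ and $\tr{p_=}{\regr}{q_=}$ with exact preconditions.
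By \lrule{frame} and \lrule{disj} we derive
\[ \tr{p_\le\lor(p_=*\true)}{\regr}{q_\le\lor(q_=*\true)}. \]
Since $M>N(q)$, every state of $q_=$ has a core for $q$.
Hence this postcondition implies $q$.

It remains to show that $p$ implies the precondition, after which \lrule{cons} applies.
Let $(s,h)\in\sem{p}$.
If $|h|\le M$, validity gives a run into $q$.
That run preserves the size of the heap, so $(s,h)\in\sem{p_\le}$.
If $|h|>M$, take a core $h_0$ for $p$ and a heap $h_1$ with $h_0\subseteq h_1\subseteq h$ and $|h_1|=M$.
Then $(s,h_1)\in\sem{p}$, so it has a run into $q$, which ends with $M$ cells.
Thus $(s,h_1)\in\sem{p_=}$ and $(s,h)\in\sem{p_=*\true}$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:limits}}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
We show by induction that a derivation of $\tr{p}{\regr_1;\regr_2}{q}$ yields $t\in L$ and derivations of $\tr{p}{\regr_1}{t}$ and $\tr{t}{\regr_2}{q}$ that use no other axioms than the given one.
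Soundness then makes $t$ an interpolant.

If the last rule is \lrule{seq}, take its middle assertion.
For \lrule{empty}, take $\false$.
For \lrule{cons}, keep the $t$ of the premise.
For \lrule{exists}, \lrule{disj} and \lrule{frame} with frame $t'$, take $\exists x.\,t$, $t_1\lor t_2$ and $t*t'$, and apply the same rule to both halves.
The side conditions for $\regr_1;\regr_2$ imply those for $\regr_1$ and $\regr_2$.
No other rule concludes a triple for a sequential composition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
By induction on $p$, which we may assume built with $\lnot,\land,\exists,*$.
For atoms take $K=1$: either $D=D'$, or both heaps have a cell outside $s(X)$ and falsify $\emp$, $x\mapsto a$ and $x\dealloc$.
For $\lnot$ and $\land$, take the largest threshold of the operands.

For $\exists y.\,p$, take $K+1$, where $K$ works for $p$, and rename $y$ so that $y\notin X$.
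Let $v$ be a witness for $h_D$.
If $v$ is an integer or lies in $s(X)$, it is a witness for $h_{D'}$ by induction.
Otherwise choose a location $v'\notin s(X)$ with $v'\in D'$ if and only if $v\in D$.
Exchanging $v$ and $v'$ in $D'$ does not affect the truth of $\exists y.\,p$, so we may assume $v'=v$.
The induction hypothesis now applies to $X\cup\{y\}$ and $s[y\mapsto v]$.

For $p_1*p_2$, take $K_1+K_2$.
Given a splitting of $D$, split $D'$ in the same way on $s(X)$.
Let $a_1,a_2$ be the sizes of the two parts of $D\setminus s(X)$.
If $|D'\setminus s(X)|=a_1+a_2$, use the same sizes.
Otherwise both totals are at least $K_1+K_2$.
If some $a_i<K_i$, give $a_i$ cells to part $i$ and the rest to the other part, which then meets its threshold on both sides.
If not, give at least $K_i$ cells to each part $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
The first triple is valid because $\cmd{pick}$ can set $c$ to the number of live cells.
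The second is valid because the loop can allocate $c$ cells.
Suppose that $t\in\Asl$ is an interpolant, with threshold $K$.
Let $X=\fv(t)\cup\{z,c\}$ and $m=K+|X|+1$.

(1) Start from a heap $h_D$ with $|D|=m$ and $z$ pointing into $D$.
Some run of $\cmd{pick}$ reaches a state $(s,h_D)\in\sem{t}$.
From there $\cmd{kill}$ can reach $\pr{nolive}$, so $s(c)=m$.
Add to $D$ a new location outside $s(X)$.
By Lemma~\ref{lem:threshold}, $t$ still holds, but now $\cmd{kill}$ leaves a live cell.

(2) Start with $c=m$.
Some run of the loop reaches a state $(s,h_D)\in\sem{t}$ with $s(c)=m$ and $s(z)\in D$.
As $\cmd{kill}$ has a run from it, $|D|\ge m$.
Shrink $D\setminus s(X)$ to $K$ elements.
By Lemma~\ref{lem:threshold}, $t$ still holds, but fewer than $m$ cells remain and $\cmd{kill}$ has no run.

The last claim follows from Lemma~\ref{lem:interp}, since the second triple has positive assertions.
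\end{proof}

\subsection{Definability and Completeness with the Wand}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
The clauses for satisfaction in $\Aslw$ quantify over values, splittings and finite heaps, all of which are effectively coded.
So its assertions denote arithmetical predicates.
The converse is the main claim for $q=\true$, and we prove the main claim in three steps.
We freely use arithmetical relations on integers, which $\Asl$ defines without reference to the heap.

\proofstep{Step 1: counting pointers}
The \emph{degree} of a location $l$ is the number of cells other than $l$ that hold $l$.
Define
\begin{align*}
A&\eqdef\forall u.\,\pr{in}(u)\to(u\pts y\land u\neq y) &
B&\eqdef\forall u.\,\lnot(u\pts y)\\
F&\eqdef\forall u,w.\,u\pts w\to(w=y\lor w\pts y) &
I&\eqdef\forall u.\,\pr{in}(u)\to\exists w.\,(\pr{int}(w)\land u\pts w)
\end{align*}
\begin{align*}
E&\eqdef\forall i.\,(\pr{int}(i)\land1\le i\land i\le n)\to\exists u,w.\,(u\pts w\land w\pts i)\\
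\pr{Deg}(y,n)&\eqdef\true*\Bigl(A\land\bigl(B\sept\bigl(F\land(\true*(B\land(I\sept E)))\bigr)\bigr)\Bigr).
\end{align*}
We claim that, for a location $y$ and $n\in\setN$, $\pr{Deg}(y,n)$ holds exactly when $y$ has degree at least $n$.

Suppose that it holds.
There is a subheap $h_1$ whose cells differ from $y$ and hold $y$, and a disjoint heap $g$ in which no cell holds $y$.
By $F$, every value held in $g$ lies in $\dom(h_1)$.
Next there is a subheap $g'$ of $h_1\bullet g$ that satisfies $B$, so $g'\subseteq g$.
Finally there is a heap $\lambda$ holding only integers such that $g'\bullet\lambda$ satisfies $E$.
For each $i\in\{1,\dots,n\}$, $E$ gives cells $u$ and $w$ with $u\pts w\pts i$.
As $w$ is a location, $u$ is a cell of $g'$, so $w\in\dom(h_1)$.
Different $i$ give different $w$, whence $|h_1|\ge n$.

Conversely, let $w_1,\dots,w_n$ be distinct cells other than $y$ that hold $y$.
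Let $h_1$ consist of these cells, let $g=g'=[u_i\mapsto w_i]_i$ for new locations $u_i$, and let $\lambda=[w_i\mapsto i]_i$.
These choices satisfy the formula.

\proofstep{Step 2: coding states}
Fix a finite set $X$ of variables; all auxiliary variables are chosen outside it.
An \emph{embedding} of $\sigma_c$ in $(s,h)$ is an injection $\pi$ from the locations occurring in $\sigma_c$ to $\Loc$, extended by the identity on $\setZ\cup\{\bot\}$, such that
\begin{equation}\label{eq:emb}
s(x)=\pi(s_c(x))\ \text{ for }x\in X,\qquad h(\pi(l))=\pi(h_c(l))\ \text{ for }l\in\dom(h_c).
\end{equation}
Given $b\in\setN$, say that a location has \emph{name} $j\in\setN$ if its degree is $b+1+j$.
This is definable by Step 1.
Let $\Psi(c,b)$ state that each $\ell_j$ occurring in $\sigma_c$ has exactly one location with name $j$, and that the map sending $\ell_j$ to this location satisfies~\eqref{eq:emb}.
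This is a first-order statement about names, cell contents and decidable relations on integers, so $\Psi\in\Aslw$.
Put
\begin{align*}
\pr{Emb}(c)\eqdef\pr{nat}(c)\land\exists b.\ &\pr{nat}(b)\land\bigl(\forall y.\,\pr{loc}(y)\to\lnot\pr{Deg}(y,b+1)\bigr)\\
&\land\bigl((\forall u,w.\,u\pts w\to\lnot\pr{in}(w))\sept\Psi(c,b)\bigr).
\end{align*}
We claim that $\pr{Emb}(c)$ holds exactly when $\sigma_c$ embeds in the current state $(s,h)$.

Suppose that it holds, with added heap $g$.
No cell of $g$ points into $\dom(g)$, so the locations in $\dom(g)$ have degree at most $b$ in $h\bullet g$ and have no name.
The map described by $\Psi$ is injective, since a location has at most one name, and it avoids $\dom(g)$.
It is therefore an embedding in $(s,h)$.

Conversely, let $\pi$ be an embedding and let $b$ bound all degrees in $h$.
For each $\ell_j$ occurring in $\sigma_c$, add cells holding $\pi(\ell_j)$ until its degree is $b+1+j$.
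Place them at locations that do not occur in the $X$-part of $(s,h)$.
All other degrees remain at most $b$, so $\Psi$ holds.

Now let $\pr{Code}_X(c)\eqdef\pr{Emb}(c)\land\forall c'.\,(\pr{Emb}(c')\to|h_{c'}|\le|h_c|)$.
The $X$-part of a state embeds in that state.
So $\pr{Code}_X(c)$ says that some embedding of $\sigma_c$ covers all of $\dom(h)$.
A finite injection extends to a permutation of $\Loc$, so this means that $\sigma_c$ is isomorphic to the $X$-part.

\proofstep{Step 3: defining $S$}
Let $Y=\fv(q)$. The assertion
\[ \true*\bigl(\emp\land\exists Y.\,(\pr{Code}_Y(c)\sept q)\bigr) \]
ignores the heap and holds exactly when $c\in\sem{q}^\#$.
Hence $S^\#$ is defined by some $\theta(c)\in L$ that ignores the heap.
If $X$ is the support of $S$, then $\exists c.\,(\pr{Code}_X(c)\land\theta(c))$ defines $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wand}]
Soundness in (1) is Proposition~\ref{prop:sound}.
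In (2), that proposition covers the subderivations that do not use \lrule{fresh}.
The axiom \lrule{fresh} is valid, as allocation may choose location $\beta$ and content $v$.
The rules other than \lrule{frame} preserve standard validity.

For completeness, it suffices by \lrule{cons} to derive, for all $\regr$ and $q\in L$, a triple $\tr{p}{\regr}{q}$ with $\sem{p}=\bw{\regr}\sem{q}$.
We repeat the proof of Proposition~\ref{prop:exact}.
That proof uses boundedness only to define the effective preimages of $\sem{q}$, and these are now definable by Lemma~\ref{lem:def}.
This proves (1).

In the standard model only the case $x:=\alloc$ changes.
With the same $t$, which implies $\pr{loc}(\beta)\land\lnot\pr{in}(\beta)$, the exact precondition is $\exists\beta,v.\,((\beta\dealloc*t)\lor t)$.
Treat the first disjunct as before and the second by \lrule{fresh}, then apply \lrule{disj}, \lrule{exists} and \lrule{cons}.
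The construction applies \lrule{frame} only directly to axioms other than \lrule{fresh}, so it respects the restriction.
\end{proof}

\subsection{Necessity of the Wand}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
If $c\notin\fv(p)$, an interpolant $t$ for a valid triple $\tr{p}{\cmd{pick};\regr}{q}$ satisfies
\begin{equation}\label{eq:select}
p\Rightarrow\exists c.\,t\qquad\text{and}\qquad\sem{t}\subseteq\bw{\regr}\sem{q}.
\end{equation}
Say that $(\regr,q)$, with $q\in L$, \emph{measures} a function $\mu$ from heaps to $\setN$ if a state satisfying $\pr{in}(z)$ has a run of $\regr$ into $q$ exactly when $c=\mu(h)$.
In that case, apply~\eqref{eq:select} with $p=\pr{in}(z)$.
The relation $c=\mu(h)$ is then defined in $L$ by
\[ (\emp\land c=\mu(\emptyset))\lor\exists\bar y.\,(\pr{in}(z)\land t), \]
where $\bar y$ lists $z$ and the free variables of $t$ other than $c$.

\proofstep{Step 1: counting cells}
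In both models, $(\cmd{kill},\pr{nolive})$ measures the number of live cells.
Let $\pr{Live}(c)\in L$ say that this number is $c$.
Let $\pr{nofreed}\eqdef\forall u.\,\lnot(u\dealloc*\true)$.
The triple
\[ \tr{\pr{in}(z)\land\pr{nofreed}\land\pr{Live}(c)}{\cmd{kill};\ (e:=\alloc)^c}{\pr{nofreed}} \]
is valid in both models.
Take an interpolant, and existentially quantify its free variables other than $c$ to obtain $t'$.
By the first half of the triple, $t'$ holds on any heap that consists of exactly $c\ge1$ cells, all freed.
By the second half, $t'$ implies that $c\in\setN$ and that at most $c$ cells are freed.
So the size of a nonempty heap of freed cells is the least $c$ satisfying $t'$.
Splitting a heap with $*$ into its live and freed cells, we obtain $\pr{Size}(n)\in L$ that defines $n=|h|$.

\proofstep{Step 2: reduction to the pool model}
Suppose that $L$ has interpolants in the standard model.
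Let $\tr{p}{\regr_1;\regr_2}{q}$ be valid in the pool model and let $n$ be fresh.
Then $\tr{p\land\pr{Size}(n)}{\regr_1;\regr_2}{q\land\pr{Size}(n)}$ is valid in the standard model; let $t$ be an interpolant.
A standard run that starts and ends with $n$ cells has $n$ cells throughout and is a pool run.
Hence $\exists n.\,(t\land\pr{Size}(n))$ is a pool interpolant for the given triple.
From now on we may therefore work in the pool model.

\proofstep{Step 3: counting dangling locations}
Call a location \emph{dangling} if it is outside $\dom(h)$.
Let $\cmd{drop}\eqdef\cmd{guess}(g);\ w:=[g];\ \cmd{test};\ \free(g)$, where
\begin{align*}
\cmd{test}\eqdef{}&\pr{int}(w)?\ \boxplus\ (f:=[w])\ \boxplus\ (e:=\alloc;\ (e=w)?;\ \free(e))\\
&\boxplus\ (\cmd{guess}(g');\ (g'\neq g)?;\ f:=[g'];\ (f=w)?).
\end{align*}
Thus $\cmd{drop}$ can free precisely the live cells whose content is an integer, is in $\dom(h)$, or is also held by another cell.
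It preserves the set of dangling locations held in the heap.
By repeating it we can leave exactly one live cell for each of them.
Let $q$ say that $\pr{Live}(c)$ holds and that the live cells hold pairwise distinct dangling locations.
Then $(\cmd{drop}^*,q)$ measures the number of dangling locations held in the heap.

Fix a finite set $X$ of variables, and rename all auxiliary variables to lie outside it.
A finite case distinction on the values of $X$ now gives $\pr{Dang}(k)\in L$, which says that exactly $k$ dangling locations occur in the $X$-part.

\proofstep{Step 4: checking a code}
Let $p\eqdef\pr{in}(z)\land\pr{Size}(n)\land\pr{Dang}(k)$.
We construct a command $\cmd{check}$ that has a run from a state of $p$ exactly when $c\in\setN$ and $\sigma_c$ is isomorphic to the $X$-part of that state.
Regular commands simulate counter machines on integer variables.
So $\cmd{check}$ can decode $c$ and follow any computable schedule of the heap operations below.

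It first verifies that $c\in\setN$ and that $\sigma_c$ has $n$ cells and $k$ dangling locations.
It computes distinct integer \emph{tags} $\tau(l)$ for $l\in\dom(h_c)$, none of which is held in $h_c$.
It tests $x=s_c(x)$ for each $x\in X$ such that $s_c(x)$ is an integer.

Consider the graph on the locations occurring in $\sigma_c$, with an edge from $l$ to $h_c(l)$ whenever the latter is a location.
Out-degrees are at most one.
So each connected component has a \emph{root} $\rho$ reachable from all its nodes: its node without an outgoing edge, or a node on its cycle.
Every other node is in $\dom(h_c)$.
For each component in turn, $\cmd{check}$ does the following.
\begin{enumerate}
\item It executes $\cmd{guess}(d);\ \pr{loc}(d)?$.
\item It \emph{processes} the nodes other than $\rho$ in order of increasing distance to $\rho$, and then $\rho$ if $\rho\in\dom(h_c)$.
To process $l$, it executes $g:=d$ if $l=\rho$, and $\cmd{guess}(g)$ otherwise.
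If $h_c(l)=\bot$, it executes $e:=\alloc;\ (e=g)?$.
If not, it executes $w:=[g]$ and \emph{matches} $w$ with $h_c(l)$.
Then it stores $\tau(l)$ in cell $g$.
\item It matches $x$ with $s_c(x)$ for each $x\in X$ such that $s_c(x)$ is in the component.
\end{enumerate}
Matching a variable $w$ with $v$ means testing $w=v$ if $v$ is an integer, and $w=d$ if $v=\rho$.
For any other location $v$, it means executing $f:=[w];\ (f=\tau(v))?$.
The order in (2) ensures that such a $v$ has already been processed.

If a permutation $\pi$ maps $\sigma_c$ to the $X$-part of the initial state, the guesses $d=\pi(\rho)$ and $g=\pi(l)$ give a run.

Conversely, consider a run from $(s,h)\in\sem{p}$.
A cell that holds a tag cannot be processed.
Indeed, it is not available for allocation, and its content is not an integer of $h_c$, is not $d$, and cannot be dereferenced.
Hence the $n$ processing steps act on distinct cells, which are all the cells of $h$.
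Each holds its initial content when processed, so no initial content is a tag.
It follows that a cell holding $\tau(v)$ is the one used to process $v$.

Let $\pi(l)$ be the cell used to process $l$, and let $\pi(\rho)$ be the value of $d$ for the component of $\rho$.
The two definitions agree on roots in $\dom(h_c)$.
The successful tests give the equations~\eqref{eq:emb}, and $\pi$ maps $\dom(h_c)$ bijectively onto $\dom(h)$.
Consequently every location occurring in the $X$-part is in the image of $\pi$.
Its $k$ dangling locations must be images of the $k$ dangling locations of $\sigma_c$.
So $\pi$ is injective and extends to the required isomorphism.

\proofstep{Step 5: conclusion}
The triple $\tr{p}{\cmd{pick};\cmd{check}}{\true}$ is valid, since $\cmd{pick}$ can choose the code of the $X$-part.
Take $t$ as in~\eqref{eq:select}.
Let $S$ be an arithmetical predicate with support $X$, and let $\theta(c)\in\Asl$ define $S^\#$.
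Consider
\[ \exists\bar y.\,(p\land t\land\theta(c)), \]
where $\bar y$ lists all the free variables outside $X$.
If this holds, the $X$-part is isomorphic to some $\sigma_c$ with $c\in S^\#$, so the state is in $S$.
Conversely, take a state of $S$ with a nonempty heap.
We can choose $z,n,k$ to satisfy $p$, and then $c$ to satisfy $t$.
Then $\sigma_c$ is isomorphic to the $X$-part, so $\theta(c)$ holds.
The formula therefore defines the states of $S$ with a nonempty heap.
Those with the empty heap form a bounded arithmetical predicate, which is definable by Lemma~\ref{lem:bounded}.
\end{proof}

\end{document}
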